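\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathcal{I}}

\begin{document}

\title{A first moment bound for the fractional chromatic number
of a random subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mohar and Wu proved that if a graph has fractional chromatic number $t$, then
its random subgraph has fractional chromatic number $\Omega(t/\log t)$ with
high probability. This settled the fractional version of a question of Bukh.
We give a short proof of their theorem by averaging the classical first moment
argument for complete graphs over the level sets of a weight function. The
proof also gains a factor of two, which makes the bound asymptotically best
possible.
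\end{abstract}

\section{Introduction}

Let $G$ be a finite graph, let $0<p<1$, and put $q=1-p$. The \emph{random
subgraph} $G_p$ is obtained by keeping each edge of $G$ with probability $p$,
independently of the other edges. For $G=K_n$ this is the random graph
$G_{n,p}$. Bollob\'as \cite{Bol} proved that for fixed $p$, with high
probability,
\begin{equation}\label{eq:Gnp}
   \chi(G_{n,p})=(1+o(1))\,\frac{n}{2\log_{1/q}n}.
\end{equation}
The lower bound in (\ref{eq:Gnp}) is easy. By the first moment argument of
Erd\H{o}s \cite{Erd}, an independent set of size $k$ exists with probability at
most
\begin{equation}\label{eq:Erdos}
   \binom nk q^{\binom k2}\le\Bigl(\frac{en}{k}\Bigr)^k q^{\binom k2}.
\end{equation}
Bukh asked whether a lower bound of the same order holds for all graphs of
chromatic number $n$ (see \cite{BKN}).

\begin{problem}[Bukh]\label{prb:Bukh}
Is $\EE(\chi(G_{1/2}))=\Omega(\chi(G)/\log\chi(G))$ as $\chi(G)\to\infty$?
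\end{problem}

To our knowledge, this problem is still open. An argument of Alon, Krivelevich
and Sudakov \cite{AKS} gives the bound with $\log|V(G)|$ in the denominator.
Shinkar \cite{Shi} answered the question for graphs with independence number
$O(|V(G)|/\chi(G))$. The lower tail of $\chi(G_{1/2})$ was estimated in
\cite{Shi} and by Bukh, Krivelevich and Narayanan \cite{BKN}. Mohar and Wu
\cite{MW} solved the fractional version of the problem, which is the subject of
this note.

Write $\II(G)$ for the family of independent sets of $G$. The \emph{fractional
chromatic number} $\chi_f(G)$ is the least possible sum of nonnegative reals
$y_I$, $I\in\II(G)$, such that $\sum_{I\ni v}y_I\ge1$ for every vertex $v$.

\begin{thm}[Mohar and Wu \cite{MW}]\label{thm:MW}
If $\chi_f(G)=t\ge2$, $p\in(0,1)$ and $c>0$, then
$$
   \Pr\Bigl(\chi_f(G_p)\ge\frac{t}{4\log_{1/q}(et)+4+4c}\Bigr)
   >\frac{1-2q^c}{1-q^c}.
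$$
\end{thm}

(The bound is printed in \cite{MW} with $p$ in place of $q$; see the remark
below.) We prove Theorem~\ref{thm:MW} by showing that the estimate
(\ref{eq:Erdos}) carries over to every graph, with $\chi_f(G)$ in the role of
$n$. For a real number $k$, let $\binom k2=k(k-1)/2$.

\begin{thm}\label{thm:main}
If $\chi_f(G)=t\ge1$ and $p\in(0,1)$, then for every real $k\ge1$,
$$
   \Pr\Bigl(\chi_f(G_p)\le\frac tk\Bigr)
   \le\Bigl(\frac{et}{k}\Bigr)^k q^{\binom k2}.
$$
\end{thm}

For $k=2\log_{1/q}(et)+1+2c$, the right-hand side equals $(q^c/k)^k$, which is
at most $q^c$. This gives:

\begin{cor}\label{cor:main}
If $\chi_f(G)=t\ge1$, $p\in(0,1)$ and $c>0$, then
$$
   \chi_f(G_p)>\frac{t}{2\log_{1/q}(et)+1+2c}
$$
with probability at least $1-q^c$.
\end{cor}

Theorem~\ref{thm:MW} follows, since $1-y>(1-2y)/(1-y)$ for $0<y<1$. By
(\ref{eq:Gnp}) and the inequality $\chi_f\le\chi$, the coefficient $2$ of the
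logarithm cannot be lowered.

\medskip
\noindent\textbf{Remark.}
In the arXiv version of \cite{MW}, a set spanning $m$ edges of $G$ is taken to
be independent in $G_p$ with probability $p^m$ instead of $q^m$.
Theorem~\ref{thm:MW} is the statement with this slip corrected; nothing changes
when $p=1/2$. Corollary~\ref{cor:main} also yields the printed statement for
every $p$ for which it is true. Indeed, if $q^2\le p$, then
$2\log_{1/q}(et)\le4\log_{1/p}(et)$ and $q^{2c}\le p^c$, so it suffices to apply
the corollary with $2c$ in place of $c$. If $q^2>p$, then
$4/\log(1/p)<2/\log(1/q)$, and (\ref{eq:Gnp}) shows that the printed statement
fails for $c=1$ and large complete graphs.

\section{Fractional weight and level sets}

The obstacle to a first moment argument is that the number of vertices of $G$
is not bounded in terms of $t=\chi_f(G)$. Mohar and Wu overcome it with the
principal and sparse sets that they introduced in \cite{MWdi}. They bound the
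weight of sparse sets, use a decomposition into three parts to show that every
heavy set contains a dense principal subset, and take a union bound over these
subsets. We replace these steps by an average. What we keep from \cite{MWdi,MW}
is the dual weight function, the ordering of the vertices by weight, and the
greedy coloring of the vertices with few earlier neighbors.

Let $V=V(G)$. For a function $w:V\to[0,\infty)$, the \emph{weight} of a set
$A\subseteq V$ is $w(A)=\sum_{v\in A}w(v)$. By linear programming duality (see
\cite{GR}), the fractional chromatic number of a graph is the maximum of $w(V)$
over all such functions for which every independent set has weight at most $1$.
Fix a function $w$ attaining this maximum for $G$. Then $w(V)=t$, and
$w(v)\le1$ for every vertex $v$.

The \emph{level sets} of $A\subseteq V$ are the sets $A_x=\{v\in A: w(v)>x\}$,
where $0\le x\le1$. A vertex $v\in A$ lies in $A_x$ for $x$ in an interval of
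length $w(v)$, so
\begin{equation}\label{eq:size}
   \int_0^1|A_x|\,dx=w(A).
\end{equation}
All our integrands are step functions, so the integrals are just finite
weighted averages. Let $m(A)$ denote the number of edges of $G$ with both ends
in $A$.

\begin{lem}\label{lem:edges}
If $A\subseteq V$ has weight $a$, then
$\displaystyle\int_0^1 m(A_x)\,dx\ge\binom a2$.
\end{lem}

\begin{proof}
List $A$ in order of non-increasing weight, and let $d(v)$ be the number of
neighbors of $v$ that precede it in the list. An edge whose later end is $v$
lies in $A_x$ exactly when $x<w(v)$. Hence
$$
   \int_0^1 m(A_x)\,dx=\sum_{v\in A}d(v)w(v)
   =\sum_{j\ge1}w(\{v\in A: d(v)\ge j\}).
$$
The vertices with $d(v)<j$ can be colored greedily with $j$ colors, so their
weight is at most $j$. Thus the $j$th term of the last sum is at least $a-j$.
The first $\ell=\lfloor a\rfloor$ terms therefore contribute at least
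\[
   \sum_{j=1}^{\ell}(a-j)=\binom a2+\frac{(a-\ell)(\ell+1-a)}{2}\ge\binom a2.
   \qedhere
\]
\end{proof}

The lemma is a weighted Tur\'an-type inequality in which an edge $uv$ counts
$\min\{w(u),w(v)\}$. A related inequality, in which it counts $w(u)+w(v)$, was
given by Aharoni, Kaiser and Zerbib \cite{AKZ}.

\section{Independent sets of a random subgraph}

On average, $V_x$ has $t$ vertices, while the level sets of a set of weight $a$
have $a$ vertices and span at least $\binom a2$ edges. This is how $a$ vertices
sit in $K_t$, and it is all that the first moment argument needs. We count the
independent sets of $G_p$ inside $V_x$, dividing the contribution of each set
by the probability that it is independent. (This is the familiar likelihood
ratio for a planted independent set, up to normalization.) For $\lambda>0$,
define the nonnegative random variable
$$
   Z=\int_0^1 e^{-\lambda|V_x|}
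     \sum_{\substack{B\subseteq V_x\\ B\in\II(G_p)}}
     \lambda^{|B|}q^{-m(B)}\,dx.
$$

\begin{lem}\label{lem:Z}
We have $\EE(Z)\le1$. If $G_p$ has an independent set of weight $a$, then
$Z\ge e^{-\lambda t}\lambda^a q^{-\binom a2}$.
\end{lem}

\begin{proof}
A set $B$ is independent in $G_p$ with probability $q^{m(B)}$. So the sum in
the definition of $Z$ has expectation
$$
   \sum_{B\subseteq V_x}\lambda^{|B|}=(1+\lambda)^{|V_x|}\le e^{\lambda|V_x|},
$$
which gives $\EE(Z)\le1$.

Let $A\in\II(G_p)$ have weight $a$. For each $x$, keep only the term $B=A_x$ of
the sum. The inequality of arithmetic and geometric means,
$\int_0^1e^{f(x)}dx\ge\exp\int_0^1f(x)\,dx$, together with (\ref{eq:size}) and
Lemma~\ref{lem:edges}, gives
\[
   Z\ge\int_0^1 e^{-\lambda|V_x|}\lambda^{|A_x|}q^{-m(A_x)}\,dx
    \ge e^{-\lambda t}\lambda^{a}q^{-\binom a2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
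Take $\lambda=k/t$ and put $r=\lambda q^{-(k-1)/2}$. The bound to be proved is
$(e/r)^k$, so we may assume that $r\ge1$.

Let $a$ be the largest weight of an independent set of $G_p$. The weight
function $w/a$ shows that $\chi_f(G_p)\ge t/a$. Thus, if $\chi_f(G_p)\le t/k$,
then $a\ge k$, and Lemma~\ref{lem:Z} gives
$$
   Z\ge e^{-k}\bigl(\lambda q^{-(a-1)/2}\bigr)^a\ge e^{-k}r^a\ge(r/e)^k.
$$
Since $\EE(Z)\le1$, Markov's inequality shows that this happens with
probability at most $(e/r)^k$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AKZ}
R.~Aharoni, T.~Kaiser, S.~Zerbib,
Fractional covers and matchings in families of weighted $d$-intervals,
arXiv:1402.2064.

\bibitem{AKS}
N.~Alon, M.~Krivelevich, B.~Sudakov,
Subgraphs with a large cochromatic number,
J. Graph Theory 25 (1997), 295--297.

\bibitem{Bol}
B.~Bollob\'as,
The chromatic number of random graphs,
Combinatorica 8 (1988), 49--55.

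\bibitem{BKN}
B.~Bukh, M.~Krivelevich, B.~Narayanan,
Colouring random subgraphs,
arXiv:2312.08340.

\bibitem{Erd}
P.~Erd\H{o}s,
Some remarks on the theory of graphs,
Bull. Amer. Math. Soc. 53 (1947), 292--294.

\bibitem{GR}
C.~Godsil, G.~Royle,
Algebraic Graph Theory,
Springer, New York, 2001.

\bibitem{MWdi}
B.~Mohar, H.~Wu,
Dichromatic number and fractional chromatic number,
Forum Math. Sigma 4 (2016), e32; arXiv:1510.05982.

\bibitem{MW}
B.~Mohar, H.~Wu,
Fractional chromatic number of a random subgraph,
J. Graph Theory 95 (2020), 467--472; arXiv:1807.06285.
Our comments refer to the arXiv version.

\bibitem{Shi}
I.~Shinkar,
On coloring random subgraphs of a fixed graph,
arXiv:1612.04319.

\end{thebibliography}

\end{document}
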